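\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}

\title[Stability of the K\"ahler-Ricci flow]{Stability of the K\"ahler-Ricci flow\\ by the inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's theorem that a K\"ahler-Einstein metric or a
K\"ahler-Ricci soliton on a Fano manifold is stable under the K\"ahler-Ricci
flow. The whole trajectory and its limit are obtained from one application
of the inverse function theorem. The only other ingredients are the Bochner
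formula and linear parabolic theory. The convergence obtained is
exponential, and no symmetry of the initial metric is assumed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

On a compact K\"ahler manifold $M$ of complex dimension $n$ with $c_1(M)>0$,
Hamilton's Ricci flow \cite{Ha} is usually normalized as
\begin{equation}\label{krf}
\frac{\partial g_t}{\partial t}=-\Ric(g_t)+g_t,\qquad
\omega_{g_0}\in 2\pi c_1(M).
\end{equation}
By Cao \cite{Ca}, the solution is smooth and K\"ahler for all $t\ge0$, and
its K\"ahler class does not change. A metric $g_{KS}$ with K\"ahler form
$\omega_{KS}\in2\pi c_1(M)$ is a K\"ahler-Ricci soliton if
\[
\Ric(\omega_{KS})-\omega_{KS}=\Lie_{X_0}\omega_{KS}
\]
for a holomorphic vector field $X_0$. We allow $X_0=0$, so K\"ahler-Einstein
metrics are included throughout.

This paper is about the behavior of \eqref{krf} near such a metric. Write
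$\underline f$ for the average of a function $f$ with respect to
$\omega_{KS}^n$, and fix $\alpha\in(0,1)$. We prove the following.

\begin{theo}[Main Theorem]\label{main}
Let $(g_{KS},X_0)$ be a K\"ahler-Ricci soliton on $M$. There are
$\epsilon,\delta>0$ with the following property. Let $g_t$ solve
\eqref{krf}, write $\omega_{g_t}=\omega_{KS}+\ddb\varphi_t$, and suppose that
$\psi=\varphi_0$ satisfies
\[
\|\psi-\underline\psi\|_{C^{2,\alpha}}\le\epsilon .
\]
Then there are holomorphic automorphisms $\sigma_t$ of $M$ such that the
potentials $\varphi_\sigma=\sigma_t^*\varphi_t+\rho_t$, where
\begin{equation}\label{rho}
\sigma_t^*\omega_{KS}=\omega_{KS}+\ddb\rho_t,\qquad
\int_Me^{-\rho_t-X_0(\rho_t)}\omega_{KS}^n=\int_M\omega_{KS}^n,
\end{equation}
satisfy
\[
\|\varphi_\sigma-\underline{\varphi_\sigma}\|_{C^k}\le C_ke^{-\delta t}
\qquad\text{for all }k\ge0,\ t\ge0,
\]
with $C_k$ independent of $t$. In particular these norms are uniformly
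bounded, and $g_t$ converges smoothly to $g_{KS}$ in the sense of
Cheeger-Gromov.
\end{theo}

The uniform bounds and the convergence form the Main Theorem of Zhu
\cite{Zh}. He obtained the exponential rate when $\psi$ is invariant under
$\operatorname{Im}X_0$, and expected it in general. His proof combines
integral estimates for $\dot\varphi$, the generalized Futaki invariant and
repeated changes of gauge, and it identifies the limit by Perelman's entropy
and the uniqueness of solitons. Zheng \cite{Zhe} gave another proof, based on
the entropy and the geometry of the space of K\"ahler metrics. Sun-Wang
\cite{SW} and Kr\"oncke \cite{Kr} proved stability theorems by \L ojasiewicz
inequalities. Convergence from distant initial metrics lies deeper; see
\cite{TZ2,TZZZ,GPS} for invariant metrics and \cite{DS} for arbitrary ones.

The closest work is that of Chen, Hallgren and Lavoyer
\cite[\S\S1.2--1.3]{CHL}, who proved exponential convergence with no symmetry
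assumption. Thus only the proof of Theorem \ref{main} is new. Following a
strategy of Chiu and Sz\'ekelyhidi, they show that the neutral modes of the
linearized equation come from automorphisms commuting with $X_0$, and they
absorb these modes by changing the reference soliton within a
finite-dimensional family. The same family appears in Lemma
\ref{stationary} below.

Our simplification is that the flow is never followed forward in time.
We make the limit soliton an unknown, and look for the potential of the
modified flow in the form
\[
ce^t+(\text{potential of a soliton})+(\text{exponentially decaying term}).
\]
The resulting equation on $M\times[0,\infty)$ has an invertible
linearization, so the inverse function theorem solves it. There is no
continuity argument, no iteration over time intervals and no renewal of the
gauge. We also use no energy or entropy, no Futaki invariant, no uniqueness
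theorem for solitons and no structure theory of $\Aut(M)$.

Solving for an entire orbit at once is a classical device, due to Lyapunov
and Perron and recast through the implicit function theorem by Irwin
\cite{Ir}. For parabolic equations with a manifold of equilibria, see the
generalized principle of linearized stability in \cite{PSZ,PSW,AAG}; for
Ricci-flat metrics, compare Sesum \cite{Se}. We do not invoke these results,
since the present case can be done directly in a page.

Section 1 proves Theorem \ref{main}, treating K\"ahler-Einstein metrics and
solitons together. Section 2 applies it to the uniqueness of the limit of the
flow. Section 3 is an appendix with the routine estimate of higher
derivatives.

\section{The case of a K\"ahler-Einstein metric or a soliton}

Write $\omega=\omega_{KS}=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$,
$\omega_\phi=\omega+\ddb\phi$ and
$\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. For a function $f$ put
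$Z_f=g^{i\bar j}f_{\bar j}\partial_i$, so that $\Lie_{Z_f}\omega=\ddb f$.
Since $H^{0,1}(M)=0$, we have $X_0=Z_\theta$ for some $\theta$, and the
soliton equation reads
\begin{equation}\label{sol}
\Ric(\omega)-\omega=\ddb\theta .
\end{equation}
In particular $\theta$ can be taken real. Write $X_0=X+\sqrt{-1}X'$ with
$X,X'$ real. Both fields generate automorphisms of $M$, and
$\Lie_X\omega=\ddb\theta$, $\Lie_{X'}\omega=0$.

Define
\[
F(\phi)=\log\frac{\omega_\phi^n}{\omega^n}+X\phi+\phi .
\]
Then $\ddb F(\phi)=-\Ric(\omega_\phi)+\omega_\phi+\Lie_X\omega_\phi$.
Consequently, if $g_t$ solves \eqref{krf} with $\omega_{g_0}=\omega_\psi$,
then
\begin{equation}\label{pull}
\exp(tX)^*\omega_{g_t}=\omega_{\phi_t},
\end{equation}
where, after a function of $t$ is added, $\phi$ is a smooth solution of
\begin{equation}\label{flow}
\dot\phi=F(\phi),\qquad \phi_0=\psi .
\end{equation}
The linearization of $F$ at $0$ is
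\[
P=\Delta+X+1,
\]
acting on real functions. It is elliptic, and self-adjoint for
$(f,h)=\int_Mf\bar h\,e^\theta\omega^n$; all $L^2$ norms refer to this
weight. Let $K=\ker P$, a finite-dimensional space of smooth functions, and
let $-\lambda$ be the largest negative eigenvalue of $P$.

\begin{theo}\label{expansion}
Let $0<\delta<\lambda$. There are constants $\epsilon,C_k>0$ such that, if
$\|\psi\|_{C^{2,\alpha}}\le\epsilon$, the solution of \eqref{flow} has the
form
\[
\phi_t=ce^t+\chi+w_t .
\]
Here $c\in\R$, $\omega_\chi=\tau^*\omega$ for an automorphism $\tau$ which
preserves $X$ and $X'$, and
\begin{equation}\label{decay}
\|w_t\|_{C^k}\le C_k\|\psi\|_{C^{2,\alpha}}\,e^{-\delta t}
\qquad\text{for all }k\ge0,\ t\ge1 .
\end{equation}
\end{theo}

The proof uses three lemmas. The first is the classical weighted Bochner
argument \cite{Fu,TZ1}.

\begin{lem}\label{spectrum}
We have $P1=1$, and $P\le0$ on the orthogonal complement of the constants.
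If $u\in K$, then $Z_u$ is holomorphic and commutes with $X$ and $X'$.
\end{lem}

\begin{proof}
Let $D=\bar\partial^*\bar\partial=-\Delta-\overline{X_0}$ be the weighted
Laplacian on complex functions. In local coordinates,
\[
-Df=\partial_iZ_f^i+Z_f^i\,\partial_i\log(e^\theta\det g),
\]
and \eqref{sol} says that
$\partial_i\partial_{\bar k}\log(e^\theta\det g)=-g_{i\bar k}$. Hence
$(Df)_{\bar k}=f_{\bar k}-e^{-\theta}\nabla_i(e^\theta\nabla_{\bar k}Z_f^i)$.
Pairing with $\bar\partial f$, integrating by parts and using the symmetry of
$\nabla_{\bar k}\nabla_{\bar i}f$, we get
\[
\|Df\|_{L^2}^2=(Df,f)+\|\bar\partial Z_f\|_{L^2}^2 .
\]
So the nonzero eigenvalues of $D$ are at least $1$, and $Df=f$ implies that
$Z_f$ is holomorphic.

For real $u$ we have $Du=u-Pu+\sqrt{-1}X'u$. If also $u\perp1$, then
\[
(Pu,u)=(u,u)-(Du,u)\le0,
\]
with equality only if $Du=u$. Now let $u\in K$. Then $u\perp1$, because
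$P1=1$, and so $Du=u$. Thus $Z_u$ is holomorphic and $X'u=0$. As $X'$
preserves the metric, the complex structure and $u$, it commutes with $Z_u$.
So does the antiholomorphic field $\overline{X_0}$, and therefore so does
$X=\overline{X_0}+\sqrt{-1}X'$.
\end{proof}

Next, every $u\in K$ is tangent to a curve of stationary solutions. Set
\[
Y_u=\operatorname{Re}Z_u,\qquad
\chi_u=\int_0^1u\circ\exp(rY_u)\,dr .
\]
This function is smooth on $K\times M$. The map $u\mapsto\chi_u$ sends $0$
to $0$, and its derivative there is the inclusion of $K$.

\begin{lem}\label{stationary}
For $u\in K$ we have $\omega_{\chi_u}=\exp(Y_u)^*\omega$ and $F(\chi_u)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{spectrum}, the maps $\tau_s=\exp(sY_u)$ are holomorphic and
preserve $X$. Since $\frac d{ds}\chi_{su}=u\circ\tau_s$ and
$\frac d{ds}\tau_s^*\omega=\ddb(u\circ\tau_s)$, we have
$\omega_{\chi_{su}}=\tau_s^*\omega$. It follows that
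\[
\frac d{ds}F(\chi_{su})=(\Delta_{\tau_s^*\omega}+X+1)(u\circ\tau_s)
=(Pu)\circ\tau_s=0,
\]
and $F(0)=0$.
\end{proof}

We turn to the linear equation. For an interval $I$, let
$|\cdot|_{\alpha;I}$ be the norm of $C^{\alpha,\alpha/2}(M\times I)$, and let
$|w|_{2+\alpha;I}$ be the sum of these norms for $w$, $\nabla w$,
$\nabla^2w$ and $\dot w$. For $\beta\in\{\alpha,2+\alpha\}$ and
$\gamma\ge0$, let $\mathcal C^\beta_\gamma$ be the Banach space of functions
on $M\times[0,\infty)$ with
\[
\|w\|_{\beta,\gamma}=\sup_{T\ge0}e^{\gamma T}|w|_{\beta;[T,T+1]}<\infty .
\]
We use the standard Schauder theorem \cite[Chapters 8, 9]{Kry}: for
$f\in\mathcal C^\alpha_0$ and $\psi\in C^{2,\alpha}(M)$, the problem
\begin{equation}\label{lin}
\dot v-Pv=f,\qquad v(0)=\psi
\end{equation}
has a unique solution with $|v|_{2+\alpha;I}<\infty$ for all bounded $I$, and
\begin{equation}\label{S1}
|v|_{2+\alpha;[0,2]}\le C\bigl(|f|_{\alpha;[0,2]}+\|\psi\|_{C^{2,\alpha}}\bigr).
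\end{equation}
It follows that for $T\ge1$, with $C$ independent of $T$,
\begin{equation}\label{S2}
|v|_{2+\alpha;[T,T+1]}\le
C\bigl(|f|_{\alpha;[T-1,T+1]}+\|v(T-1)\|_{L^2}\bigr).
\end{equation}
To see this, apply \eqref{S1} on $[T-1,T+1]$ to $v(t)-e^{(t-T+1)P}v(T-1)$,
and recall that the kernel of $e^{sP}$ is smooth for $1\le s\le2$.

\begin{lem}\label{iso}
For $0<\delta<\lambda$, the bounded linear map
\begin{gather*}
A:\R\times K\times\mathcal C^{2+\alpha}_\delta\longrightarrow
\mathcal C^\alpha_\delta\times C^{2,\alpha}(M),\\
A(c,u,w)=\bigl(\dot w-Pw,\ c+u+w(0)\bigr),
\end{gather*}
is an isomorphism.
\end{lem}

\begin{proof}
The equation $A(c,u,w)=(f,\psi)$ says that $ce^t+u+w$ is the solution $v$ of
\eqref{lin}. If $v=0$, then $ce^t+u$ decays, so $c$, $u$ and $w$ vanish.
Thus $A$ is injective.

Now let $(f,\psi)$ be given, and put
$N=\|f\|_{\alpha,\delta}+\|\psi\|_{C^{2,\alpha}}$. Let $\Pi_1,\Pi_0,\Pi_-$
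be the orthogonal projections onto the constants, onto $K$, and onto the
negative eigenspaces of $P$. By Lemma \ref{spectrum} their sum is the
identity. Define
\[
c=\Pi_1\psi+\int_0^\infty e^{-s}\Pi_1f(s)\,ds,\qquad
u=\Pi_0\psi+\int_0^\infty\Pi_0f(s)\,ds,
\]
and $w=v-ce^t-u$. Then $|c|+\|u\|_{C^{2,\alpha}}\le CN$. Duhamel's formula
gives
\[
w(t)=e^{tP}\Pi_-\psi+\int_0^te^{(t-s)P}\Pi_-f(s)\,ds
-\int_t^\infty(e^{t-s}\Pi_1+\Pi_0)f(s)\,ds .
\]
On $L^2$ the operator $e^{tP}\Pi_-$ has norm $e^{-\lambda t}$. Since
$0<\delta<\lambda$, each of the three terms has $L^2$ norm at most
$CNe^{-\delta t}$. Finally $\dot w-Pw=f$ and $w(0)=\psi-c-u$, so \eqref{S1}
and \eqref{S2} give $\|w\|_{2+\alpha,\delta}\le CN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Near the origin of $\R\times K\times\mathcal C^{2+\alpha}_\delta$ define
\[
\Phi(c,u,w)=\bigl(\dot w-F(\chi_u+w),\ c+\chi_u+w(0)\bigr).
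\]
Because $F(\chi_u)=0$, we can write
\begin{equation}\label{factor}
F(\chi_u+w)=a^{i\bar j}w_{i\bar j}+Xw+w,\qquad
a^{i\bar j}=\int_0^1(g_{\chi_u+sw})^{i\bar j}\,ds ,
\end{equation}
where $(g_\phi)^{i\bar j}$ is the inverse of $g_{i\bar j}+\phi_{i\bar j}$.
The space $\mathcal C^\alpha_0$ is a Banach algebra. By the Neumann series,
$a$ is a convergent power series in $\partial\bar\partial\chi_u$ and
$\partial\bar\partial w$, so it depends smoothly on $(u,w)$ as a tensor of
class $\mathcal C^\alpha_0$. Multiplication
$\mathcal C^\alpha_0\times\mathcal C^\alpha_\delta\to\mathcal C^\alpha_\delta$
is bounded and bilinear. Hence $\Phi$ is a smooth map into
$\mathcal C^\alpha_\delta\times C^{2,\alpha}(M)$. At the origin
$a^{i\bar j}=g^{i\bar j}$, so $\Phi(0)=0$ and $d\Phi(0)=A$.

By Lemma \ref{iso} and the inverse function theorem, if
$\|\psi\|_{C^{2,\alpha}}\le\epsilon$ and $\epsilon$ is small, the equation
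$\Phi(c,u,w)=(0,\psi)$ has a solution with
\begin{equation}\label{small}
|c|+\|u\|_{C^{2,\alpha}}+\|w\|_{2+\alpha,\delta}
\le C\|\psi\|_{C^{2,\alpha}} .
\end{equation}
Decreasing $\epsilon$, we may assume that $\omega_{\chi_u}$ and
$\omega_{\chi_u+w}$ lie between $\omega/2$ and $2\omega$.

Adding a constant to $\phi$ adds the same constant to $F(\phi)$. Therefore
$ce^t+\chi_u+w$ solves \eqref{flow}. The difference of two solutions of
\eqref{flow} satisfies a linear parabolic equation, as in \eqref{factor}, so
by the maximum principle this is the smooth solution $\phi$. Take
$\chi=\chi_u$ and $\tau=\exp(Y_u)$; these have the stated properties by
Lemmas \ref{spectrum} and \ref{stationary}. Estimate \eqref{decay} follows
from \eqref{small} by differentiating the equation (Lemma \ref{higher}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{expansion} to $\psi-\underline\psi$, and set
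$\sigma_t=\exp(tX)\circ\tau^{-1}$. These maps preserve $X'$, so
$X'(\rho_t)=0$ and the normalization in \eqref{rho} makes sense. By
\eqref{pull},
\[
\omega+\ddb\varphi_\sigma=\sigma_t^*\omega_{g_t}
=(\tau^{-1})^*\omega_{\phi_t}=\omega+\ddb(w_t\circ\tau^{-1}).
\]
Thus $\varphi_\sigma-w_t\circ\tau^{-1}$ is constant on $M$ for each $t$. The
required bounds follow from \eqref{decay} for $t\ge1$, and from the
smoothness of $w$ on $M\times[0,1]$ for $t\le1$. In particular
$\sigma_t^*g_t\to g_{KS}$ in $C^\infty$.
\end{proof}

\begin{rem}
Invariance under $X'$ was needed only for the elements of $K$, and there it
holds automatically by Lemma \ref{spectrum}. This is why no symmetry of
$\psi$ is required.
\end{rem}

\section{Uniqueness of the limit}

As in \cite[\S3]{Zh}, stability turns convergence along a sequence of times
into convergence of the whole flow. Here it also gives a rate and an explicit
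gauge.

\begin{theo}\label{unique}
Let $g_t$ solve \eqref{krf}, and let $0<\delta<\lambda$. Suppose that there
are times $t_i$ and automorphisms $\gamma_i$ such that
$\gamma_i^*\omega_{g_{t_i}}=\omega_{KS}+\ddb\psi_i$ with $\psi_i\to0$ in
$C^{2,\alpha}$. Then there is $\zeta\in\Aut(M)$ such that, for every $k$,
\[
\|\exp(tX)^*\zeta^*g_t-g_{KS}\|_{C^k}=O(e^{-\delta t}).
\]
\end{theo}

\begin{proof}
Fix a large $i$ and apply Theorem \ref{expansion} to the flow
$s\mapsto\gamma_i^*g_{t_i+s}$. Since $\tau$ commutes with $\exp(sX)$, we can
take $\zeta=\gamma_i\circ\tau^{-1}\circ\exp(-t_iX)$.
\end{proof}

\begin{rem}
Dervan and Sz\'ekelyhidi \cite{DS} proved that when $M$ admits a soliton, the
flow from any metric in $2\pi c_1(M)$ converges to it modulo $\Aut(M)$.
Together with this deep result, which is not used above, Theorem \ref{unique}
recovers the theorem of \cite{CHL} on compact solitons.
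\end{rem}

\section{Appendix}

We complete the proof of Theorem \ref{expansion} with the usual bootstrap. It
rests on the interior Schauder estimate \cite[Chapter 8]{Kry}: if
$\dot v-b^{i\bar j}v_{i\bar j}=h$ on a parabolic cylinder, then the
$C^{2+\alpha,1+\alpha/2}$ norm of $v$ on a smaller cylinder with the same
final time is at most $C(\|h\|_{C^{\alpha,\alpha/2}}+\sup|v|)$. The constant
depends only on the cylinders, on $\alpha$, and on the ellipticity constants
and the $C^{\alpha,\alpha/2}$ norm of $b$.

\begin{lem}\label{higher}
The function $w$ in the proof of Theorem \ref{expansion} satisfies
\eqref{decay}.
\end{lem}

\begin{proof}
Put $N=\|\psi\|_{C^{2,\alpha}}$. In a fixed finite atlas, let $J^kw$ be the
collection of spatial derivatives of $w$ of order at most $k$. We show by
induction on $k\ge2$ that
\begin{equation}\label{ind}
|J^kw|_{\alpha;[T,T+1]}\le C_kNe^{-\delta T}
\qquad\text{for }T\ge1-2^{2-k}.
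\end{equation}
The case $k=2$ is \eqref{small}. Assume \eqref{ind} for $k$, and let $v$ be a
spatial derivative of $w$ of order $k-1$. Differentiating
$\dot w=F(\chi_u+w)$ gives
\[
\dot v-(g_{\chi_u+w})^{i\bar j}v_{i\bar j}=H(x,u,J^kw),
\]
where $H$ is smooth in its arguments. Moreover $H(x,u,0)=0$, because
$F(\chi_u)=0$. So $H$ is a linear combination of the components of $J^kw$,
with coefficients that are smooth functions of $(x,u,J^kw)$. By \eqref{ind},
its $C^{\alpha,\alpha/2}$ norm on $[T,T+1]$ is at most $CNe^{-\delta T}$. The
matrix $(g_{\chi_u+w})^{i\bar j}$ is uniformly elliptic and, by
\eqref{small}, bounded in $C^{\alpha,\alpha/2}$. The interior estimate on
$[T-2^{1-k},T+1]$ now gives \eqref{ind} for $k+1$.
\end{proof}

\end{document}
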